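# Open–closed classes of spectral local systems of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porcelli and Smith computed the open–closed bordism class of an exact Lagrangian $L$ with a rank one spectral local system, and proposed a formula in higher rank. We construct the spectral Donaldson–Fukaya category with arbitrary local systems and prove their formula $[L,\xi]=[L]\cap\operatorname{Tr}\xi$ for every perfect $\xi$. In rank $n$, the class can depend on the local system at a prime $p$ if and only if $p\le n+1$. We also show that a classical quasi-isomorphism $K\cong(L,V)$ lifts to spectra, for $V$ of any finite rank, over $\mathbb Z$ or over any field of positive characteristic.

## 1. Introduction

Fix a commutative tangential pair $\Psi=(\Theta\to\Phi)$ in the sense of [PS3], with Thom ring spectrum $R$, and a $\Phi$-oriented Liouville domain $X^{2d}$. A *Lagrangian* is closed, connected, exact and compatibly $\Theta$-oriented.

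For $Y=X$ or a Lagrangian, let $T$ be the tautological real bundle on $Y\times^h_\Phi\Theta$, and let $\mathbb T_Y$ be the Thom spectrum of $\operatorname{rk}T-T$. For a commutative $R$-algebra $A$, put
$$\Omega_*(Y;A)=\pi_*(A\wedge\mathbb T_Y).$$
By Pontryagin–Thom, $\Omega_*(Y;R)$ is the open–closed bordism group of [PS3, §5.3]. In the stably framed case, $R=\mathbb S$ and this group is $\Omega^{fr}_*(Y)$.

A local system $\xi$ of $A$-modules on a space $B$ is *perfect* if its fibres are dualisable. It has *rank $n$* if its fibres are equivalent to $A^n$. A perfect system has a trace
$$\operatorname{Tr}\xi=\big(A\xrightarrow{\rm coev}\xi^\vee\wedge_A\xi\xrightarrow{\rm ev}A\big)\in A^0(B).$$
We use the standard identification of this class with the composite of $B\to\Omega^\infty K(A)$ and $K(A)\to THH(A)\to A$; see [HSS, CP]. In particular, $\operatorname{Tr}$ is additive in cofibre sequences.

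### Previous results

* Porcelli and Smith [PS3, Theorem 8.1] prove that $[L,\xi]=[L]\cap[\eta\xi]$ in rank one. Here $[\eta\xi]=\operatorname{Tr}\xi$ by Schlichtkrull [Sch]. They deduce that $[L,\xi]-[L]$ is killed by a power of $2$.
* In [PS3, §1.3] they propose incorporating perfect local systems, with the formula $[L,\xi]=[L]\cap\operatorname{Tr}\xi$. They also note the lack of general computations of the trace on $BGL_n(R)$ for $n>1$.
* In [PS4] they lift a quasi-isomorphism $K\cong L$ over $\mathbb Z$ to a spectral isomorphism $K\cong(L,\xi)$, with $\xi$ of rank one. Asplund, Deshmukh and Pieloch [ADP] prove a version for cotangent bundles.

Flow categories with local coefficients are also studied in [ADP, HO]. To my knowledge, the higher rank open–closed class has not previously been constructed or computed.

### New results

**Theorem A.** For any finite set of Lagrangians and any $A$, the Floer moduli spaces define a unital graded category $\mathcal F(X;A)$. Its objects are pairs $(L,\xi)$, with $\xi$ any local system of $A$-modules. For perfect $\xi$, the one-input discs define a map
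$$\mathcal{OC}:\operatorname{End}_*(L,\xi)\to\Omega_{*+d}(L;A).$$

1. The class $[L,\xi]:=\mathcal{OC}(1)$ satisfies
$$[L,\xi]=[L]\cap\operatorname{Tr}\xi .$$
2. Isomorphic objects with perfect local systems have the same class in $\Omega_d(X;A)$.

For $A=R$ and rank one, this is the class computed in [PS3].

**Theorem B.** Let $\xi$ have rank $n\geq1$. Put $t=\operatorname{Tr}\xi$ and $\delta=[L,\xi]-n[L]$. Let $\ell\le d$ be the Lusternik–Schnirelmann category of $L$, normalised to be $1$ for spheres.

1. We have $\big(n!\,(n+1)!\big)^{\ell}\,\delta=0$. Moreover, the universal trace $BGL_n(A)\to\Omega^\infty A[1/(n+1)!]$ is homotopic to the constant map $n$.
2. This set of primes is optimal. For every prime $p\le n+1$ and every $j$, there is a framed example with $A=\mathbb S$ in which the order of $\delta$ in $\Omega_d^{fr}(X)$ is divisible by $p^j$.
3. If $p=n+1$ is prime, then $(t-n)(t+1)=0$ after localising at $p$.
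4. If $L$ is a homotopy sphere with $d\ge3$, and $\xi$ has clutching matrix $g\in M_n(\pi_{d-1}A)$, then $t=n+\eta\cdot\operatorname{tr}g$. Hence $2\delta=0$.
5. If $A$ is connective and $\xi$ is any perfect system, with fibre Euler characteristic $\chi\in\pi_0A$, then $[L,\xi]-\chi[L]$ is torsion.

Part 3 extends the rank one relation $[\eta\xi]^2=1$.

**Theorem C.** Assume that $\Psi$ is oriented, so that $\pi_0R=\mathbb Z$, and that the tautological bundle on $\Theta$ is orientable. Let $k=\mathbb Z$ and $A=R$, or let $k$ be a field of characteristic $p>0$ and $A=R^\wedge_p$.

Suppose that $K\cong(L,V)$ in the classical Donaldson–Fukaya category over $k$, where $V$ is a local system of free $k$-modules of rank $n$. Then $V$ lifts to a rank $n$ system $\xi$ of $A$-modules with $K\cong(L,\xi)$ in $\mathcal F(X;A)$. Consequently:

1. If $k=\mathbb Z$, then $(n!\,(n+1)!)^\ell$ kills $[K]-n[L]\in\Omega_d(X;R)$.
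2. If $\operatorname{char}k=p>n+1$, then $[K]=n[L]$ in $\Omega_d(X;R^\wedge_p)$. In the framed case, $[K]-n[L]\in\Omega_d^{fr}(X)$ has finite order prime to $p$.

Part 2 goes beyond [PS4] even for $n=1$, since it needs a quasi-isomorphism over only one field.

**Scope.** The existence, smoothness and orientations of the Floer moduli spaces are quoted from Porcelli–Smith, in the form stated in §2. We do not use their twisting construction or their open–closed computation. As in [PS3], the category is constructed at the homotopy level, without an $A_\infty$ structure. We use a Cohen–Jones–Segal model, and neither need nor prove an equivalence between its rank one part and the flow-module category of [PS3].

**Conventions.** We use symmetric spectra of spaces with the positive stable model structure [MMSS]. We model $A$ by a commutative ring spectrum under $R$ [Sh].

## 2. The Floer-theoretic input

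A *flow category* $\mathcal M$ has finitely many graded objects and compact manifolds with faces $\mathcal M_{xy}$ of dimension $|x|-|y|-1$. The faces are the products $\mathcal M_{xz}\times\mathcal M_{zy}$.

A *multimodule* $\mathcal B:(\mathcal M_1,\dots,\mathcal M_r)\to\mathcal M_0$, with $r\ge0$, consists of compact manifolds $\mathcal B_{\mathbf x;y}$ of dimension $\sum|x_i|-|y|$. Its faces come from breaking at one input or at the output. A *bordism* has one more dimension and two further faces, its ends.

Multimodules are composed by gluing the products $\mathcal W_{\mathbf w;y}\times\mathcal B_{\dots y\dots;z}$ along common faces and smoothing. We regard discs without output as having output in the flow category $*$ with one object, of degree $-d$.

The following data are constructed in [PS1, PS2, PS3], building on work of Large and of Fukaya–Oh–Ohta–Ono.

**(F1) Moduli spaces** [PS3, §5.1]. There are Floer flow categories $\mathcal M^{LK}$ and multimodules
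$$\mathcal E^L:()\to\mathcal M^{LL},\qquad \mathcal M^{LKP}:(\mathcal M^{LK},\mathcal M^{KP})\to\mathcal M^{LP},\qquad\Upsilon^L:\mathcal M^{LL}\to *.$$
There are bordisms:

* (i) between the two triple products;
* (ii) from $\mathcal M^{LLL}\circ(\mathcal E^L,\mathcal E^L)$ to $\mathcal E^L$;
* (iii) from $\Upsilon^L\circ\mathcal E^L$ to the space $L$ of constant discs;
* (iv) from $\Upsilon^L\circ\mathcal M^{LKL}$ to $\Upsilon^K\circ\mathcal M^{KLK}$, with the inputs exchanged.

For (iv) with $K=L$, list $L$ twice. The spaces with output $*$ map to $X$. We choose Floer data for which $\Upsilon^L$ and (iii) map to $L$.

**(F2) Boundary arcs** [PS3, §§5.4, 6.2]. The boundary arcs of the discs form continuous families of Moore paths in the Lagrangians, which concatenate on faces. Discs $u$ in $\Upsilon^L$ and in (iii) have a boundary base point $b(u)\in L$, determined by the marker at the interior marked point.

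**(F3) Orientations** [PS3, §§5.2, 5.4]. For finite sets $S$ there are rank $|S|$ bundles $E(S)\to\mathbb U(S)$, with units $\mathbb R^S\to E(S)$ and commutative, associative sums. Their Thom spaces form $R$. The bases $\mathbb U(S)$ converge to a connected infinite loop space. All the data in (F1) are coherently $E$-oriented, relative to $T$ when the output is $*$.

We spell this out with a convenient normalisation of the constant summands. Choose an even $m>0$ such that all degrees lie in $D=\{-m,\dots,m\}$. Put
$$x^\downarrow=\{k\in D:k<|x|\},\qquad x^\uparrow=\{k\in D:k>|x|\}.$$
To each moduli space $M$ attach a set $\Lambda$ of face labels and the integer $c=|\Lambda|-\dim M$:

* for $M=\mathcal M_{xy}$, let $\Lambda=x^\downarrow\cap y^\uparrow$, so $c=0$;
* for $M=\mathcal B_{\mathbf x;y}$, let $\Lambda=x_1^\downarrow\sqcup\dots\sqcup x_r^\downarrow\sqcup y^\uparrow$, so $c=(r+1)m$.

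A face is labelled by the end at which it breaks and the degree of the intermediate object. Put $\Lambda^+=\Lambda\sqcup\{|y|\}$ and $I_M=TM\oplus\mathbb R\tau_y$. Both are additive on faces, where $\tau$ of the intermediate object becomes the inward normal.

The orientation consists of finite sets $S=S(M)$, with associative injections $S(M')\sqcup S(M'')\to S(M)$ for faces, and bundle maps
$$\rho_M:I_M\oplus\mathbb R^S\oplus\mathbb R^c\to E(S\sqcup\Lambda^+).$$
These restrict to the stabilised sums on faces. For output $*$, add $\mathbb R^{\operatorname{rk}T}$ to the source and $T$ to the target. For a bordism, add $\mathbb R$ to the target.

In [PS3] the constant summand is written as index data plus a shift. It is the trivialised index of the framed part of the linearised operator, plus one copy of $\mathbb R$ for a multimodule. Gluing framed caps at the chords identifies that index, compatibly with breaking, with $\sum W_{x_i}-W_y$, for virtual vector spaces $W_x$ of rank $|x|$. We have fixed identifications
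$$W_x\cong\mathbb R^{x^\downarrow}-\mathbb R^m,\qquad \mathbb R^D\cong\mathbb R(1,\dots,1)\oplus\mathbb R^{2m}.$$
These turn the constant summand into $\mathbb R^{\Lambda^+}-\mathbb R^c$. After attaching exterior collars, we may assume that all data are constant in collar directions.

**(F4) Classical Floer theory.** The ring spectrum $R$ is connective, and $\pi_0R$ is $\mathbb Z$ or $\mathbb Z/2$. The signs of rigid discs are the classical index-theoretic ones [PS3, Lemma 7.1 and §7.8]. We use two standard facts about exact Floer homology with coefficients in an ordinary local system $C$ of $\pi_0R$-modules on $L\times K$.

* Multiplication by the unit on either side is a quasi-isomorphism.
* For $K=L$ oriented, the PSS map $HF_*(L,L;C)\to H_{*+d}(L;C|_{\rm diag})$ is an isomorphism. It counts discs $u\in\Upsilon^L$ with $b(u)$ on an ascending manifold of a Morse function.

See [Se, Al], and [Ab] for local systems of arbitrary rank. The coefficients are transported along the boundary arcs in the usual chain homotopies.

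## 3. Realisation with coefficients

We give a version of the Cohen–Jones–Segal construction [CJS] with coefficients and several inputs. Compare [LS, ADP].

A *weighting* of a flow category consists of $A$-modules $C_x$ and associative $A$-linear maps $(\mathcal M_{xy})_+\wedge C_x\to C_y$. A weighting of a multimodule or bordism consists of $A$-linear maps
$$(\mathcal B_{\mathbf x;y})_+\wedge C_{\mathbf x}\to C_y,\qquad C_{\mathbf x}=C_{x_1}\wedge_A\dots\wedge_AC_{x_r},$$
which restrict to the composites on broken faces. Composites of weighted multimodules are again weighted.

**Proposition 3.1.** Fix finitely many oriented flow categories, multimodules and bordisms. A weighted flow category determines a filtered $A$-module $F(C)$, with $j$-th quotient $\bigvee_{|x|=j}\Sigma^jC_x$. A weighted multimodule determines a homotopy class
$$\mathcal B_*:F(C_1)\wedge_A\dots\wedge_AF(C_r)\to F(C_0).$$
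For output $*$ over $Y$, the target is instead $\Sigma^{-d}C_0\wedge\mathbb T_Y$. These have the following properties.

* (a) They are natural in maps of weightings and compatible with permuting inputs.
* (b) Multimodules related by a weighted bordism induce the same map.
* (c) Composition of multimodules induces composition of maps.
* (d) The maps are filtered. On the associated graded they are the signed sums of the weights of the zero-dimensional moduli spaces. So is the first differential of $F(C)$.
* (e) With no inputs and output $*$, the map is the Pontryagin–Thom class of the closed manifold, pushed forward by its weighting.

*Proof.* **Step 1: presentations.** Choose $N\gg0$ and put $U=\Lambda^+\times\{1,\dots,N\}$. A *presentation* assigns three things to each $M$.

1. A neat embedding $M\subset[0,\infty)^\Lambda\times\mathbb R^U$, with normal bundle $\nu$ and a tubular neighbourhood. For fixed inputs, the neighbourhoods belonging to different outputs of the same degree are disjoint. Sending $\tau_y$ to the basis vector $|y|$ identifies $I_M\oplus\nu$ with $\mathbb R^{\Lambda^+\sqcup U}$.
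2. A bundle map $\sigma:\nu\to E(U)\oplus\mathbb R^c$.
3. A homotopy $h$ from the bundle map
$$\rho\oplus\sigma:\mathbb R^{S\sqcup\Lambda^+\sqcup U}\oplus\mathbb R^c\to E(S\sqcup\Lambda^+\sqcup U)\oplus\mathbb R^c$$
to the unit.

We require these to be the product data on faces, and to be constant along collars.

Presentations exist by induction on $\dim M$. The data on the faces agree on overlaps. The embedding and tubular neighbourhood extend by collars and general position; see [La; LS, §3].

The pair $(\sigma,h)$ is a section of a fibration over $M$. Its fibre is a homotopy fibre of the map of frame bundles
$$\operatorname{Fr}(E(U)\oplus\mathbb R^c)\to\operatorname{Fr}(E(S\sqcup\Lambda^+\sqcup U)\oplus\mathbb R^c)$$
which adds a fixed frame. On bases, this map approximates a translation of a connected infinite loop space. On fibres, it is a stabilisation of general linear groups. Its connectivity therefore tends to infinity with $N$, so the section extends from $\partial M$.

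For multimodules we also allow *stabilised* presentations. Here $U$ is enlarged by a fixed set $B\times\{1,\dots,N\}$. A fixed $\mathbb R^a$, with $a$ even, is added to the ambient space and to the target of $\sigma$. The same induction, with an extra ambient factor $[0,1]$, extends equally stabilised presentations of the ends of a bordism over the bordism.

For output $*$, choose $T^\perp$ with $T\oplus T^\perp\cong\mathbb R^{\operatorname{rk}T+q}$ over a compact set containing all the images. Add $\mathbb R^q$ to the ambient space and $T^\perp$ to the target of $\sigma$. This contributes the factor $\Sigma^{-q}\operatorname{Th}(T^\perp)\to\mathbb T_Y$, which we suppress below.

**Step 2: the modules.** Let $J(\Lambda)$ be the one-point compactification of $[0,\infty)^\Lambda$. Let $Q$ be the free symmetric spectrum on $S^N$ in level $N$. It is cofibrant, and the canonical map $Q\to\mathbb S$ is a stable equivalence. Write $Q^B$ for its smash power indexed by $B$.

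Fix the inputs and an output degree $k$. Collapse onto the tubular neighbourhoods, and then apply $\sigma$, the weighting and the action of $R$. This gives
$$J(\Lambda)\wedge Q^{\Lambda^+}\wedge C_{\mathbf x}\longrightarrow\bigvee_{|y|=k}S^c\wedge C_y. \tag{1}$$
On each face, (1) is strictly the composite of the two corresponding maps, because all the data there are products.

Define the cell of an object $x$ to be
$$\langle x\rangle=J(x^\downarrow)\wedge Q^{x^\downarrow}\wedge C_x .$$
Attach its face $t_k=0$ to $\bigvee_{|y|=k}\langle y\rangle$ by (1), leaving unchanged the coordinates and $Q$-factors indexed below $k$. The face identity shows that these attaching maps agree on overlaps.

Call the result $\widetilde F(C)$, and set $F(C)=\Sigma^{-m}\widetilde F(C)$. Cells are attached along h-cofibrations, and $J(x^\downarrow)/\partial=S^{|x|+m}$. This gives the stated filtration. It also shows that $F$ preserves weak equivalences.

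**Step 3: the maps.** The boundary $\partial J(D)$ is a sphere $S^{2m}$, oriented by the chosen splitting of $\mathbb R^D$. Its face $t_k=0$ is $J(y^\uparrow)\wedge J(y^\downarrow)$, where $|y|=k$. We define
$$\widetilde F(C_1)\wedge_A\dots\wedge_A\widetilde F(C_r)\wedge\partial J(D)\wedge Q^D\to S^c\wedge\widetilde F(C_0) \tag{2}$$
on the product of the cells $\langle x_i\rangle$ with this face by applying (1). The unused factors $J(y^\downarrow)\wedge Q^{y^\downarrow}$ combine with $C_y$ to give $\langle y\rangle$.

The face identity for breaking at the output shows that the formulas for different $k$ agree. The identity for breaking at an input shows that they respect the attaching maps. Since $c=(r+1)m$, desuspending (2) gives $\mathcal B_*$.

Stabilising a presentation smashes (2) with $S^a\wedge(Q^B\to\mathbb S)$, and so does not change $\mathcal B_*$. A presented bordism gives a homotopy of (2). This proves (b), and shows that $\mathcal B_*$ is independent of the presentation of $\mathcal B$.

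Naturality is strict. Permuting the auxiliary spheres introduces no signs, because $m$ is even. This proves (a). Moduli spaces of negative dimension are empty, and collapse onto an oriented point has degree equal to its sign. This proves (d). Property (e) is the definition of the Pontryagin–Thom class.

**Step 4: composition.** Consider $\mathcal B\circ\mathcal W$, with label set $\Lambda$. The pieces $\mathcal W_{\mathbf w;y}\times\mathcal B_{\dots y\dots;z}$ with $|y|=k$ have product embeddings in the face $t_k=0$ of
$$[0,\infty)^\Lambda\times[0,\infty)^D\times\mathbb R^{(\Lambda^+\sqcup D)\times\{1,\dots,N\}}.$$
These agree on overlaps. The composite of the two maps (2) is built from the collapse onto their union.

Extend each piece constantly over $0\le t_k<\varepsilon$. By the collar condition, the result is a manifold $Z$ in the region $\min_kt_k<\varepsilon$. It carries a tubular neighbourhood, a normal structure and a weighting.

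Choose a smooth $\beta\ge0$ with $\beta(0)=2$, with $\beta'<0$ on $[0,\varepsilon/2)$, and with $\beta=0$ thereafter. Let
$$H=\Big\{\sum_k\beta(t_k)=1\Big\}\subset[0,\infty)^D.$$
Each ray from the boundary of the orthant in direction $(1,\dots,1)$ meets $H$ once, transversely. Hence $H\cong\mathbb R^{2m}$. The transverse intersection $Z\cap H$ is the smoothed composite $\mathcal B\circ\mathcal W$.

Its orientation is $\rho_{\mathcal W}\oplus\rho_{\mathcal B}$, with $D$ added to the stabilising set and the normal line of $H$ identified with $\mathbb R(1,\dots,1)$. Note that
$$c(\mathcal W)+c(\mathcal B)=c(\mathcal B\circ\mathcal W)+2m.$$
The product data therefore restrict to a stabilised presentation of $Z\cap H$, with $B=D$ and $\mathbb R^a=H$. This involves interchanging constant even-dimensional summands, which we undo by a rotation.

The collapse map of $Z$, on the region between the boundary of the orthant and $H$, is a homotopy from $\mathcal B_*\circ\mathcal W_*$ to $(\mathcal B\circ\mathcal W)_*$. This proves (c). ∎

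## 4. Proof of Theorem A

### 4.1. Parallel transport

For each $L$, choose a principal bundle $\hat L\to L$ with contractible total space and CW structure group $G_L$ [Mi]. Local systems of $A$-modules on $L$ are modelled by $A[G_L]$-modules. The fibre of $\xi$ at $a$ is $(\hat L_a)_+\wedge_{G_L}\xi$.

Choose parallel transport in $\hat L$ along all the boundary arcs in (F2). We require it to be continuous on each moduli space, compatible with concatenation on faces, and trivial on the constant discs in (iii).

Such a choice exists by induction on dimension. Parallel transport along a family of paths identifies the pulled-back bundle with its restriction to the initial points. By the relative covering homotopy theorem, such an identification extends from $\partial M$ to $M$. We treat strips first, then the multimodules, and then the bordisms.

An $A[G_L\times G_K]$-module $C$ now weights $\mathcal M^{LK}$. The module $C_x$ is the fibre at the endpoints of the chord $x$, and a strip acts by transport along its two arcs. Write $F_{LK}(C)$ for the realisation.

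Call an exact functor from $R[G]$-modules to spectra *finite* if it has a finite filtration whose quotients are finite sums of shifts of the forgetful functor. The functor $F_{LK}$ is finite.

**Lemma 4.1.** A natural transformation of finite functors is an equivalence if it is one on all modules whose homotopy is concentrated in degree zero.

*Proof.* The ring $R[G]$ is connective, so its modules have Postnikov truncations. By exactness, the transformation is an equivalence on bounded modules. For a finite functor $F$, the group $\pi_jF(C)$ depends only on a truncation $\tau_{[j-s,j+s]}C$, with $s$ independent of $C$. ∎

### 4.2. The category

Take $A$ fibrant, and represent local systems by cofibrant and fibrant $A[G_L]$-modules. Define
$$\hom\big((L,\xi),(K,\zeta)\big)=F_{LK}\big(\operatorname{Hom}_A(\xi,\zeta)\big).$$
The morphisms of $\mathcal F(X;A)$ are the homotopy groups of this module.

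Weight every disc with an output by going round its boundary, alternately applying parallel transport and the input homomorphisms. This rule is strictly compatible with gluing. By Proposition 3.1, $\mathcal M^{LKP}$ defines a composition and $\mathcal E^L$ defines an element $1$. Bordisms (i) and (ii) show that composition is associative and that $1\circ1=1$.

Let $\kappa$ be composition with $1$ on one side, say that of $L$. It is induced by $\mathcal M^{LLK}\circ\mathcal E^L$, weighted by transport along its two arcs. This description defines a natural endomorphism of $F_{LK}(C)$ for every $R[G_L\times G_K]$-module $C$.

For $C$ concentrated in degree zero, Proposition 3.1(d) identifies $\kappa$ with classical multiplication by the unit. By (F4) and Lemma 4.1, $\kappa$ is an equivalence for every $C$. On morphism modules we also have $\kappa^2=\kappa$, so $\kappa$ is the identity. Thus $\mathcal F(X;A)$ is a unital category.

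By Proposition 3.1(d), its full subcategory on ordinary local systems, for $A=Hk$, is the classical Donaldson–Fukaya category.

### 4.3. The universal computation

Write $G=G_L$. For an $A[G\times G]$-module $C$, let
$$H(L;C)=\hat L_+\wedge_GC$$
be the homology spectrum of its restriction to the diagonal. Let $\Gamma(L;C)$ be the corresponding spectrum of sections.

Weight $\Upsilon^L$ by transporting from both ends of the input chord to $b(u)$, and then including the fibre over $b(u)$ into $H(L;C)$. This gives a natural map
$$\tau_C:F_{LL}(C)\to\Sigma^{-d}H(L;C)\wedge\mathbb T_L .$$

Let $\mathcal U=A[G]$, regarded as a bimodule. Its fibre at $(a,b)$ is $A\wedge\operatorname{Iso}_G(\hat L_a,\hat L_b)_+$. It is induced from the trivial module of the diagonal subgroup. Thus morphisms $s:\mathcal U\to C$ in the homotopy category are the same as elements of $\pi_0\Gamma(L;C)$.

Transport along the single boundary arc weights $\mathcal E^L$ and defines $e\in\pi_0F_{LL}(\mathcal U)$. By construction, the identity of $(L,\xi)$ is $(\mathrm{id}_\xi)_*e$.

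**Lemma 4.2.** For every $s\in\pi_0\Gamma(L;C)$,
$$\tau_C(s_*e)=[L]\cap s\ \in\ \pi_d\big(H(L;C)\wedge\mathbb T_L\big).$$

*Proof.* By naturality, we may take $C=\mathcal U$ and $s$ the identity. Then $H(L;\mathcal U)=A\wedge\operatorname{Ad}(\hat L)_+$, where $\operatorname{Ad}(\hat L)\to L$ is the bundle of automorphisms of the fibres of $\hat L$.

By Proposition 3.1(c) and (e), $\tau_{\mathcal U}(e)$ is the bordism class of $\Upsilon^L\circ\mathcal E^L$ with the map
$$u\longmapsto\big(b(u),\ \text{holonomy around }\partial u\big)\in\operatorname{Ad}(\hat L).$$
The same formula defines a map on the whole bordism (iii). At the other end the discs are constant, and the map is the identity section $L\to\operatorname{Ad}(\hat L)$. The class of that section is $[L]\cap s$. ∎

### 4.4. The open–closed map

Let $\xi$ be perfect. Choose a cofibrant replacement $\xi'\to\operatorname{Hom}_A(\xi,A)$. It gives a strict invariant pairing $\mathrm{ev}:\xi'\wedge_A\xi\to A$. For each $\zeta$ it also gives a strict equivariant map
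$$\xi'\wedge_A\zeta\to\operatorname{Hom}_A(\xi,\zeta), \tag{3}$$
which is an equivalence because $\xi$ is perfect.

Define $\mathcal{OC}$ by inverting (3), applying $\tau_{\xi'\wedge_A\xi}$, and then applying
$$H(L;\xi'\wedge_A\xi)\xrightarrow{\rm ev}A\wedge L_+\to A.$$
Thus each disc contributes the trace of its input composed with transport around its boundary, as in the classical definition.

Under (3), the section $\mathrm{id}_\xi$ corresponds to the coevaluation. Lemma 4.2 gives
$$\mathcal{OC}(1)=\mathrm{ev}_*\big([L]\cap\mathrm{coev}\big)=[L]\cap\operatorname{Tr}\xi .$$
This proves part 1.

For part 2, let $(L,\xi)$ and $(K,\zeta)$ both be perfect. Use the coefficients $\xi'\wedge_A\zeta$ and $\zeta'\wedge_A\xi$. Weight a triangle by pairing along its middle arc and transporting along the other two. The maps (3) strictly intertwine this with the weighting in §4.2, so it induces the same composition.

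A disc in bordism (iv) has one arc on $L$ and one on $K$. Weight it by pairing $\xi'$ with $\xi$ along the first, and $\zeta'$ with $\zeta$ along the second. At the two ends this is the composite weighting. By Proposition 3.1(a)–(c), degree zero morphisms $f$ and $g$ in opposite directions satisfy
$$\mathcal{OC}(gf)=\mathcal{OC}(fg)\quad\text{in }\Omega_d(X;A).$$
Taking $f$ and $g$ to be inverse isomorphisms proves part 2. ∎

## 5. Proof of Theorem B

The use of vanishing Schur functors to obtain trace identities goes back to the theory of tensor categories [De]. Randal-Williams [RW] applied it to rational parametrised spectra. We need an integral version.

For a partition $\lambda$, let $h_\lambda$ be the product of its hook lengths, and put
$$f_\lambda(t)=\prod_{(i,j)\in\lambda}(t+j-i),$$
where $i$ is the row and $j$ the column.

**Proposition 5.1.** Let $A$ be any commutative ring spectrum, $B$ a connected CW complex, and $\xi$ a rank $n$ system on $B$. Put $t=\operatorname{Tr}\xi$, and let $\lambda$ have more than $n$ rows.

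* (a) If $h_\lambda$ is invertible in $\pi_0A$, then $f_\lambda(t)=0$.
* (b) If $B$ has category $\ell<\infty$, then $h_\lambda^\ell f_\lambda(t)=0$ and $(t-n)^{\ell+1}=0$.

*Proof.* Work in the homotopy category of local systems on $B$, which is additive and symmetric monoidal. The Young symmetriser $y=\sum_\sigma y_\sigma\sigma\in\mathbb Z[\Sigma_{|\lambda|}]$ acts on $\xi^{\otimes|\lambda|}$ and satisfies $y^2=h_\lambda y$.

In any symmetric monoidal category, a permutation with $r$ cycles has trace $t^r$. Hence
$$\operatorname{tr}y=\sum_\sigma y_\sigma\, t^{\operatorname{cyc}(\sigma)}.$$
To identify this universal polynomial, evaluate it on $\mathbb Q^N$ for all $N$. The hook content formula gives the value $h_\lambda\dim S_\lambda(\mathbb Q^N)=f_\lambda(N)$. Therefore $\operatorname{tr}y=f_\lambda(t)$.

On a fibre, $y$ acts through its integer matrix on $(\mathbb Z^n)^{\otimes|\lambda|}$. This matrix is zero, because $y$ antisymmetrises more than $n$ factors.

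In case (a), $1-y/h_\lambda$ is idempotent and is an equivalence on fibres. It is therefore invertible, and so equals the identity. Thus $y=0$.

In case (b), cover $B$ by open sets $U_0,\dots,U_\ell$, each null-homotopic in $B$. An endomorphism that vanishes on a fibre vanishes on each $U_i$. It therefore lifts to the cohomology of $(B,U_i)$ with coefficients in the endomorphism system. Its $(\ell+1)$-st power lifts to the cohomology of $(B,\bigcup U_i)$, which is zero.

Apply this to $t-n$ and to $y$. Since $y^{\ell+1}=h_\lambda^\ell y$, taking traces finishes the proof. ∎

By Theorem A, $\delta=[L]\cap x$, where $x=t-n$.

**Part 1.** Take $\lambda=(1^{n+1})$. Then $h_\lambda=(n+1)!$, and
$$f_\lambda(t)=x(x+1)\cdots(x+n)=x(n!-z)$$
for some multiple $z$ of $x$. By Proposition 5.1(b), $xz^\ell=0$. Multiply the relation $h_\lambda^\ell f_\lambda(t)=0$ by $\sum_{i<\ell}(n!)^{\ell-1-i}z^i$. This gives $((n+1)!)^\ell(n!)^\ell x=0$.

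For the universal statement, take $B=BGL_n(A)$ and extend scalars to $A[1/(n+1)!]$. The classes $x+1,\dots,x+n$ are invertible on fibres, and hence are units. Proposition 5.1(a) gives $x=0$.

**Part 2.** Let $Y=S^{2r+1}/C_p$ be the standard lens space, with $r\ge1$ and covering map $\pi$. Let $\pi_!\mathbb S$ be the rank $p$ permutation system, and put
$$\xi_Y=\operatorname{fib}(\pi_!\mathbb S\to\mathbb S)\oplus\mathbb S^{\oplus(n+1-p)}.$$
This has rank $n$. By additivity, $\operatorname{Tr}\xi_Y-n=\operatorname{Tr}(\pi_!\mathbb S)-p$.

The class $\operatorname{Tr}(\pi_!\mathbb S)$ is the transfer of $1$ along $\pi$. In complex $K$-theory, transfer is the direct image of vector bundles [Ad, Ch. 4]. By [At, §2.7],
$$K^0(Y)=\mathbb Z[w]/\big(w^p-1,(w-1)^{r+1}\big),$$
and the image of $\operatorname{Tr}\xi_Y-n$ is $1+w+\dots+w^{p-1}-p$.

Send $w$ to a primitive $p$-th root of unity $\omega$. The class maps to $-p\in\mathbb Z[\omega]/(\omega-1)^{r+1}$. Since $(p)=(\omega-1)^{p-1}$, this element has additive order $p^{\lfloor r/(p-1)\rfloor}$.

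Embed $Y$ in a Euclidean space with normal bundle $\nu$, and let $L=S(\nu\oplus\mathbb R)$. This is a closed connected hypersurface in Euclidean space, so it is stably framed. The projection $L\to Y$ has a section, so pullback is injective on stable cohomotopy.

Let $\xi$ be the pullback of $\xi_Y$, and let $X=D^*L$ with the induced framing. By Atiyah duality,
$$[L]\cap-:\pi^0_s(L)\to\Omega_d^{fr}(X)$$
is an isomorphism. The order of $\delta$ is therefore divisible by $p^{\lfloor r/(p-1)\rfloor}$, and $r$ is arbitrary.

**Part 3.** Take $\lambda=(2,1^n)$. Then $h_\lambda=(n+2)\,n!$ is prime to $p=n+1$, and
$$f_\lambda(t)=(t+1)\,t(t-1)\cdots(t-n).$$
For $0\le i<n$, the factor $t-i$ is a $p$-local unit. Apply Proposition 5.1(a) over $A_{(p)}$.

**Part 4.** The assignment $g\mapsto t-n$ is the homomorphism $\pi_dBGL_n(A)\to\pi_dA$ induced by the trace. It suffices to consider a matrix with a single nonzero entry $a$.

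If the entry is off the diagonal, then $\xi$ is an extension of trivial systems, so $t-n=0$. If it is on the diagonal, then $\xi$ is the sum of a rank one system and a trivial system. Schlichtkrull's theorem [Sch] says that $\pi_dBGL_1(A)=\pi_{d-1}A\to\pi_dA$ is multiplication by $\eta$ for $d\ge3$. So $t-n=\eta a$.

**Part 5.** For connective $A$, the identity component of $\Omega^\infty K(A)$ is $BGL_\infty(A)^+$ [EKMM, VI.7.1]. The rationalised trace on this component is determined by homomorphisms
$$H_i(BGL_\infty(A)^+;\mathbb Q)=\operatorname{colim}_nH_i(BGL_n(A);\mathbb Q)\to\pi_iA\otimes\mathbb Q .$$
On $BGL_n(A)$ it restricts to $\operatorname{Tr}-n$, so these homomorphisms vanish by part 1.

The difference between $\xi$ and its constant fibre maps $L$ into this component. Thus $\operatorname{Tr}\xi-\chi$ vanishes in $A_{\mathbb Q}^0(L)=A^0(L)\otimes\mathbb Q$. Apply Theorem A. ∎

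## 6. Proof of Theorem C

We obtain $\xi$ as a corepresenting object. The last two steps are Whitehead-type arguments, as in [ADP]. Write $G=G_L$.

**Lemma 6.1.** For every $R[G\times G]$-module $C$, the map
$$\Gamma(L;C)\to F_{LL}(C),\qquad s\mapsto s_*e,$$
is an equivalence.

*Proof.* Both functors are finite. By Lemma 4.1, we may assume that $C$ is concentrated in degree zero. An orientation of $T$ gives a Thom class $\mathbb T_L\to H\mathbb Z$. With it, $\tau_C$ induces a map
$$\bar\tau:HF_*(L,L;C)\to H_{*+d}(L;C).$$

Choose a Morse–Smale function whose ascending manifolds are transverse to $b$ on all strata of $\Upsilon^L$. Let $L_j$ be the complement of the ascending manifolds of codimension greater than $j$. Since $\dim\Upsilon^L_x=|x|+d$, we have $b(\Upsilon^L_x)\subset L_{|x|+d}$.

So $\bar\tau$ comes from a filtered map. On the associated graded it counts intersections with the ascending manifolds, weighted by parallel transport. It is therefore the PSS isomorphism of (F4).

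By Lemma 4.2, applied to all shifts of $C$, the composite $s\mapsto\bar\tau(s_*e)$ is cap product with the fundamental class. This is an isomorphism by Poincaré duality, and the lemma follows. ∎

**Step 1: a candidate over $R$.** Consider the functor $C\mapsto F_{KL}(C)$ on $R[G]$-modules, with $G_K$ acting trivially. It is finite, so it preserves all limits and colimits. It is therefore corepresented by a compact $R[G]$-module $\xi_0$.

Thus there is $u\in\pi_0F_{KL}(\xi_0)$ such that
$$[\xi_0,C]_{R[G]}\to\pi_0F_{KL}(C),\qquad f\mapsto f_*u, \tag{4}$$
is bijective for every $C$. Being compact over a connective ring, $\xi_0$ is bounded below.

**Step 2: its reduction is $V$.** Let $a\in\pi_0F_{KL}(V)$ be the given isomorphism $K\to(L,V)$. Write $a=g_*u$, with $g:\xi_0\to V$. For any $Hk[G]$-module $W$, consider the following maps, where the morphism groups are those of $\mathcal F(X;Hk)$:
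$$[V,W]_{Hk[G]}\xrightarrow{\,f\mapsto f_*1\,}\operatorname{Hom}_0\big((L,V),(L,W)\big)\xrightarrow{\,\circ a\,}\pi_0F_{KL}(W).$$
The first is bijective by Lemma 6.1. The second is bijective because $a$ is an isomorphism.

By naturality and unitality, the composite sends $f$ to $f_*a=(fg)_*u$. Comparing with (4), precomposition with $g$ is a bijection
$$[V,W]_{Hk[G]}\to[Hk\wedge_R\xi_0,W]_{Hk[G]}$$
for every $W$. By Yoneda, $g$ induces an equivalence $Hk\wedge_R\xi_0\simeq V$.

**Step 3: its fibres.** We use the Hurewicz theorem in the following form. For a bounded below $R$-module $P$, the lowest nonzero homotopy groups of $P$ and $H\mathbb Z\wedge_RP$ agree. Let $P$ be the fibre of $\xi_0$.

If $k=\mathbb Z$, then $P$ is connective with $\pi_0P=\mathbb Z^n$. A basis gives a map $R^n\to P$, which is an equivalence by Hurewicz applied to its cofibre. Put $\xi=\xi_0$.

If $k$ has characteristic $p$, let $\xi$ be the fibrewise $p$-completion of $\xi_0$. Since $k$ is faithfully flat over $\mathbb F_p$, Step 2 shows that $H\mathbb Z\wedge_RP/p$ is $\mathbb F_p^n$ in degree zero. Hence $P/p$ is connective, with $\pi_0=\mathbb F_p^n$.

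It follows that $P^\wedge_p$ is connective, so a basis of $\pi_0(P/p)$ lifts to a map $A^n\to P_p^\wedge$. This is an equivalence modulo $p$ by Hurewicz. Both sides are $p$-complete, so it is an equivalence.

In both cases $\xi$ has rank $n$ and $Hk\wedge_A\xi\simeq V$. The image of $u$ is a morphism $K\to(L,\xi)$ in $\mathcal F(X;A)$ that reduces to $a$.

**Step 4: this morphism is invertible.** Let $Z$ be either $K$ or $(L,\xi)$. The map
$$u\circ-:\hom(Z,K)\to\hom\big(Z,(L,\xi)\big)$$
is a map of finite cell $A$-modules. By Proposition 3.1(d), applying $Hk\wedge_A-$ gives classical composition with $a$. Its cofibre $M$ therefore satisfies $Hk\wedge_AM=0$.

Suppose $M\neq0$. Its lowest homotopy group is then a nonzero finitely generated $\pi_0A$-module whose tensor product with $k$ vanishes. This is impossible for $\pi_0A=k=\mathbb Z$. For $\pi_0A=\mathbb Z_p$ it contradicts Nakayama's lemma. Thus $M=0$, and $u$ is an isomorphism by Yoneda.

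**The bordism statements.** Theorem A now gives
$$[K]=[L]\cap\operatorname{Tr}\xi\quad\text{in }\Omega_d(X;A).$$
Both conclusions follow from Theorem B(1). For the final assertion, $\Omega_d^{fr}(X)$ is finitely generated and $\Omega_d(X;\mathbb S^\wedge_p)=\Omega_d^{fr}(X)\otimes\mathbb Z_p$. An element that vanishes in the latter group has finite order prime to $p$. ∎
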